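\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}{Setup}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Generalized Rank in Any Number of Parameters\\ via Zigzags of Optimal Width}
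\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Kim and M\'emoli proved that the generalized rank of a module over a finite interval of $\Z^2$ is the number of full bars of one zigzag, and asked for an analogue in $d>2$ parameters. We give such a formula for every finite connected poset $P$ and prove that it is optimal. The terms of our zigzag are direct sums of spaces of the module. Its width is the number of one-parameter slices on which a single term draws. Over every field, the least possible width equals a combinatorial number $\sw(P)$, and $\sw(P)+1$ summands per term suffice. Moreover, there are two modules of different generalized ranks whose barcodes agree along every zigzag of smaller width. For intervals of $\Z^d$ with $t$ points, the worst-case width is $\Theta(t^{(d-2)/(d-1)})$. For intervals with $n$ extremal points, it is $1$, $\Theta(\sqrt n)$ or $\Theta(n)$ according as $d=2$, $d=3$ or $d\geq4$. The same width is necessary and sufficient for counting interval summands.
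\end{abstract}

\section{Introduction}\label{sec:intro}

A persistence module with one parameter is described by its barcode, and so is a zigzag module \cite{CdS}. With several parameters there is no such description, and one works with incomplete invariants. A basic one is the \emph{generalized rank invariant} of Kim and M\'emoli \cite{KM}. It assigns to an interval $I$ the rank of the map from the limit to the colimit of the module over $I$.

Dey, Kim and M\'emoli \cite[Theorem 3.12]{DKM} showed that in two parameters this number can be read from a barcode. Each finite interval $I\subset\Z^2$ contains a path, its \emph{boundary cap}, such that the generalized rank of every $I$-module is the number of full bars along that path. Their first open question asks whether the theorem extends to $d>2$.

Several works address the general case. Dey and Xin \cite{DX} unfold a module over a finite poset into a zigzag. Its full bars are only candidates, and a second stage decides how many of them fold back. Br\"ustle, Desrochers and Leblanc \cite{BDL} and Dey and Lesnick \cite{DL} find minimal subposets which preserve limits or colimits. For intervals with $n$ minima, \cite{DL} proves that the worst-case size is $\Theta(n)$ for $d\leq3$ and $\Theta(n^2)$ for $d>3$. These subposets need not be zigzags. Asashiba, Gauthier and Liu \cite{AGL} express the generalized rank by matrices indexed by all the extremal points, and give a sufficient condition for a restriction to preserve it. Asashiba and Liu \cite{AL} do the same for the multiplicities of interval summands. Clause, Kim and M\'emoli \cite{CKM} study the barcodes along all paths as an invariant in its own right.

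\paragraph{Contributions.}
We consider zigzags whose terms are direct sums $M_{x_1}\oplus\cdots\oplus M_{x_s}$ and whose maps are natural in $M$. The \emph{size} of such a zigzag is the largest number of summands in a term. Its \emph{width} is the least $w$ such that the points of each term lie on $w$ chains. The boundary cap has size and width one. A formula for the rank is easy to write if one term may contain all the extremal points. The problem is how narrow a formula can be. We solve it in terms of the \emph{sweep number} $\sw(P)$, which measures how many points are needed to generate a front moving across $P$ (Definition \ref{def:sweep}).

\begin{enumerate}
\item For every finite connected poset $P$, we construct a zigzag of width $\sw(P)$ and size at most $\sw(P)+1$ whose full bars count the generalized rank of every $P$-module (Theorem \ref{thm:cap}). The theorem of \cite{DKM} is a special case.

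\item This width is optimal for every $P$ and every field. Even the complete barcodes of all narrower zigzags, of any length and size, do not determine the rank (Theorem \ref{thm:lower}). The additive $1$ in the size cannot be removed (Proposition \ref{prop:theta}).

\item We determine the worst case among intervals of $\Z^d$, up to factors depending only on $d$ (Theorem \ref{thm:grid}):
\[
\begin{array}{l|ccc}
 & d=2 & d=3 & d\geq4\\ \hline
t\text{ points} & 1 & \Theta(\sqrt t) & \Theta(t^{(d-2)/(d-1)})\\
\text{contained in }\{1,\dots,m\}^d & 1 & \Theta(m) & \Theta(m^{d-2})\\
n\text{ extremal points} & 1 & \Theta(\sqrt n) & \Theta(n)
\end{array}
\]
The lower bounds in this table also hold for diagrams shaped like arbitrary trees.

\item The multiplicity of an interval module $\I_I$ as a summand is likewise a number of full bars, and the optimal width is again $\sw(I)$ (Theorem \ref{thm:summands}).
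\end{enumerate}

Several ingredients have antecedents. Sweeps are a reversible variant, with an invisible fugitive, of the robber and marshals game of Gottlob, Leone and Scarcello \cite{GLS}. In finite model theory, Dalmau, Kolaitis and Vardi \cite{DKV} relate the number of variables in a formula to treewidth, and Cai, F\"urer and Immerman \cite{CFI} prove lower bounds with indistinguishable pairs. Our pair comes from an almost split sequence. Such sequences were used to count interval summands in \cite{ABENY,AGL,AL}.

\section{Preliminaries}\label{sec:prelim}

In \S\ref{sec:modules} we recall the generalized rank. In \S\ref{sec:blocks} we define block zigzags and prove a lemma on full bars. In \S\ref{sec:pw} we collect the facts about pathwidth that we use.

\subsection{Persistence modules and generalized rank}\label{sec:modules}

Fix a field $\F$. Unless stated otherwise, $P$ is a finite connected poset. A \textbf{$P$-module} $M$ is a functor from $P$ to finite-dimensional vector spaces, with structure maps $\varphi_M(p,q):M_p\to M_q$. An \textbf{interval} is a nonempty, convex and connected subset $I$. The module $\I_I$ is $\F$ on $I$, with identity maps, and zero elsewhere; it satisfies $\End(\I_I)=\F$. We write $p^\uparrow=\{q:q\geq p\}$ and $p^\downarrow=\{q:q\leq p\}$, and $X^\uparrow$ for the upset generated by $X$. A function on a subset of $P$ is \textbf{locally constant} if it has equal values at comparable points.

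A \textbf{section} of a diagram of vector spaces is a family of vectors compatible with all its maps. The sections of $M$ form $\varprojlim M$. The \textbf{generalized rank} $\rank(M)$ is the rank of $\varprojlim M\to M_c\to\varinjlim M$, a map which does not depend on $c\in P$. Put
\[
L_c(M):=\operatorname{im}\big(\varprojlim M\to M_c\big),\qquad K_c(M):=\ker\big(M_c\to\varinjlim M\big).
\]
Then $\rank(M)=\dim L_c(M)/(L_c(M)\cap K_c(M))$.

\begin{theorem}[\cite{CL}; see also \cite{AGL,BDL}]\label{thm:mult}
The multiplicity of $\I_P$ as a summand of $M$ is $\rank(M)$.
\end{theorem}

Pointwise duality gives a $P^{\op}$-module $M^*$ of the same rank. It satisfies $L_c(M^*)=K_c(M)^\perp$ and $K_c(M^*)=L_c(M)^\perp$.

\subsection{Block zigzags and their full bars}\label{sec:blocks}

A zigzag module $V_1\leftrightarrow\cdots\leftrightarrow V_r$ is a direct sum of interval modules \cite{CdS}. The summands supported on all indices are its \textbf{full bars}.

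\begin{definition}\label{def:block}
A \textbf{block} is a finite tuple $X$ of points of $P$, possibly empty and possibly with repetitions. Set $M(X):=\bigoplus_{x\in X}M_x$. An \textbf{arrow} $X\to Y$ is a scalar matrix $(\lambda_{yx})$ with $\lambda_{yx}=0$ unless $x\leq y$. It induces the map $M(X)\to M(Y)$ with entries $\lambda_{yx}\varphi_M(x,y)$.

A \textbf{block tree} $Z$ assigns blocks to the vertices of a finite oriented tree and arrows to its edges. It is a \textbf{block zigzag} if the tree is a path. The induced diagram of vector spaces is denoted by $M_Z$. The \textbf{size} of $Z$ is the largest length of a block. Its \textbf{width} is the largest cardinality of an antichain contained in one block.
\end{definition}

By the Yoneda lemma, every linear map $M(X)\to M(Y)$ that is natural in $M$ comes from an arrow. By Dilworth's theorem, the width agrees with that of \S\ref{sec:intro}. It never exceeds the size. We say that a block zigzag $Z$ \textbf{computes the rank} if $M_Z$ has exactly $\rank(M)$ full bars for every $P$-module $M$.

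Transposing all matrices turns a block zigzag $Z$ over $P^\op$ into a block zigzag $Z^*$ over $P$. It has the same size and width, and $M_{Z^*}=((M^*)_Z)^*$.

An index $c$ cuts a zigzag module $V$ into two halves $V^-$ and $V^+$ which share the term $V_c$. Let $A(V^\pm)\subseteq V_c$ consist of the values at $c$ of the sections of $V^\pm$. Let $B(V^\pm)\subseteq A(V^\pm)$ consist of the values of those sections which vanish at the other end of $V^\pm$.

\begin{lemma}\label{lem:halves}
Let $L$ and $K$ be subspaces of $V_c$, and put $W:=(V^+)^*$. Suppose that
\[
A(V^-)=L+B(V^-),\quad B(V^-)\subseteq K,\qquad A(W)=K^\perp+B(W),\quad B(W)\subseteq L^\perp .
\]
Then $V$ has exactly $\dim L/(L\cap K)$ full bars.
\end{lemma}

\begin{proof}
Write $A^\pm=A(V^\pm)$ and $B^\pm=B(V^\pm)$. These subspaces respect direct sums. Consider a single bar containing $c$. If it covers a half, then $A=\F$ and $B=0$ for that half. Otherwise $A=B=\F$ or $A=B=0$, according as the arrow at the end of the bar in that half points out of the bar or into it. Two conclusions follow for every $V$. First, the number of full bars is the dimension of the image of $A^-\cap A^+$ in $V_c/(B^-+B^+)$. Second, $A^+=B(W)^\perp$ and $B^+=A(W)^\perp$.

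The hypotheses on $W$ therefore read $B^+=K\cap A^+$ and $L\subseteq A^+$. Hence $A^-\cap A^+=L+(B^-\cap A^+)$, which has the same image as $L$. Since $L\cap K\subseteq B^-+B^+\subseteq K$, this image is isomorphic to $L/(L\cap K)$.
\end{proof}

\subsection{Pathwidth}\label{sec:pw}

A \textbf{path decomposition} of a graph $G$ is a sequence of vertex sets, called bags, such that each edge lies in a bag and each vertex lies in a nonempty set of consecutive bags. The bags meeting a connected subgraph are then consecutive. The \textbf{pathwidth} $\pw(G)$ is the least possible size of a largest bag, minus one. We use two known facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A planar graph with $n$ vertices has pathwidth $O(\sqrt n)$; see \cite{Bod}.
\item\label{P2} Let $S_0=\emptyset,S_1,\dots,S_r$ be vertex sets of size at most $\pw(G)$, with consecutive sets nested. Then there are components $R_j$ of $G-S_j$ with $R_j\cap R_{j+1}\neq\emptyset$ for all $j<r$. This is the lower bound in the characterization of pathwidth by graph searching \cite{KP,BRST}.
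\end{enumerate}

\section{Computing generalized rank via sweeps}\label{sec:upper}

In \S\ref{sec:sweeps} we define sweeps. In \S\ref{sec:cap} we turn a pair of sweeps into a block zigzag, and in \S\ref{sec:capproof} we prove that it computes the rank.

\subsection{Lower and upper sweeps of a poset}\label{sec:sweeps}

\begin{definition}\label{def:sweep}
A \textbf{lower sweep} of $P$ consists of upsets $U_0,\dots,U_r$, called \textbf{fronts}, and locally constant functions $f_j:P\setminus U_j\to\{0,1\}$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $U_0=U_r=\emptyset$, $f_0=0$ and $f_r=1$;
\item for each $j<r$, the sets $U_j$ and $U_{j+1}$ are nested, and $f_j=f_{j+1}$ wherever both are defined.
\end{enumerate}
Its \textbf{width} is $\max_j|\min U_j|$. Let $\sw^-(P)$ be the least width of a lower sweep. An \textbf{upper sweep} of $P$ is a lower sweep of $P^\op$. The \textbf{sweep number} of $P$ is
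\[
\sw(P):=\max\{\sw^-(P),\ \sw^-(P^\op)\}.
\]
\end{definition}

At time $j$, the front separates the points behind it ($f_j=1$) from the points ahead of it ($f_j=0$). The front is allowed to retreat. The fronts $\emptyset,P,\emptyset$ show that $\sw^-(P)\leq|\min P|$.

\begin{remark}\label{rem:sweeps}
We will obtain sweeps in two ways.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{it:values} Suppose that the $f_j$ take values in $\Z$ or $\F$, that $f_r$ is a nonzero constant, and that all other conditions hold. Replacing each nonzero value by $1$ gives a sweep.
\item\label{it:monotone} Let $\emptyset=U_0,\dots,U_r=\emptyset$ be upsets, with consecutive ones nested. Suppose that $\{j:p\in U_j\}$ is a nonempty interval of integers for each $p$. Put $f_j(p)=0$ before that interval and $f_j(p)=1$ after it. This is a sweep, because for $p\leq q$ the interval of $p$ is contained in that of $q$.
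\end{enumerate}
\end{remark}

A \textbf{stay} of $p$ is a maximal interval $J=[\alpha,\beta]$ of times $j$ with $p\in U_j$. Its \textbf{sign} is the integer
\[
\eps(p,J):=f_{\beta+1}(p)-f_{\alpha-1}(p).
\]
The stays of $p$ are ordered by time. If $p\leq q$, then each stay $J$ of $p$ lies in a unique stay of $q$, which we denote by $J^q$.

\begin{lemma}\label{lem:signs}
For all $p\leq q$ and each stay $J'$ of $q$,
\begin{equation}\label{eq:signs}
\sum_J\eps(p,J)=1\qquad\text{and}\qquad\sum_{J:\,J^q=J'}\eps(p,J)=\eps(q,J').
\end{equation}
\end{lemma}

\begin{proof}
The value $f_j(p)$ does not change between stays of $p$, so both sums telescope. The first is $f_r(p)-f_0(p)$. If $J'=[\alpha,\beta]$, the second is $f_{\beta+1}(p)-f_{\alpha-1}(p)$. At the times $\alpha-1$ and $\beta+1$, neither $q$ nor $p$ is in the front, so they have equal values.
\end{proof}

The \textbf{trace} of a sweep is the graph on the pairs $(j,p)$ with $p\in U_j$. It joins $(j,p)$ to $(j,q)$ when $p$ and $q$ are comparable, and $(j,p)$ to $(j+1,p)$. A sweep is \textbf{anchored at $c$} if its trace is connected, $U_1\neq\emptyset$ and $U_{r-1}=c^\uparrow$.

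\begin{lemma}\label{lem:anchor}
For every $c\in P$, some lower sweep of width $\sw^-(P)$ is anchored at $c$.
\end{lemma}

\begin{proof}
Take a sweep of least width. For a component $\gamma$ of its trace, put $U_j^\gamma:=\{p:(j,p)\in\gamma\}$. This is a union of components of $U_j$, hence an upset with $\min U_j^\gamma\subseteq\min U_j$. Consecutive sets $U^\gamma_j$ are nested.

Each stay belongs to a single component. For $p\notin U_j^\gamma$, let $f_j^\gamma(p)$ be the sum of the signs of those stays of $p$ which belong to $\gamma$ and precede $j$. Then $f^\gamma_0=0$, and consecutive functions agree where both are defined. Let $p\leq q$ lie outside $U^\gamma_j$. A stay $J$ of $p$ is counted in $f_j^\gamma(p)$ exactly when $J^q$ is counted in $f_j^\gamma(q)$. By \eqref{eq:signs}, $f_j^\gamma$ is locally constant.

In particular, each $f^\gamma_r$ is constant on $P$. These constants sum to $1$, so one of them is nonzero. Remark \ref{rem:sweeps}\ref{it:values} now gives a sweep with connected trace and no greater width. Delete the repeated empty fronts at its two ends. Choose a sequence $p_0,\dots,p_k=c$ of successively comparable points, with $p_0$ in the last nonempty front. After that front, insert $p_0^\uparrow,\dots,p_k^\uparrow$, each with the constant function $1$ on its complement.
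\end{proof}

\subsection{Cap of a pair of sweeps}\label{sec:cap}

\begin{framed}
\begin{setup}
In the rest of \S\ref{sec:upper}, we fix a point $c\in P$, a lower sweep $(U_j,f_j)_{j=0}^r$ and an upper sweep. Both sweeps are anchored at $c$.
\end{setup}
\end{framed}

A \textbf{run} of a $P$-module $M$ is a family of sections $v(j,\cdot)$ of $M|_{U_j}$ such that consecutive ones agree on their common domain. Equivalently, it is a choice of $v(p,J)\in M_p$ for each stay $J$ of each point $p$, such that
\begin{equation}\label{eq:run}
\varphi_M(p,q)\,v(p,J)=v(q,J^q)\qquad\text{whenever }p\leq q.
\end{equation}

We build a block zigzag $Z^-$ such that the sections of $M_{Z^-}$ are the runs of $M$. Let $X_j:=\min U_j$ for $1\leq j\leq r-1$. A section of $M|_{U_j}$ is the same as a vector $v\in M(X_j)$ satisfying
\[
\varphi_M(x,q)v_x=\varphi_M(x',q)v_{x'}\qquad\text{for all }x\neq x'\text{ in }X_j\text{ and all }q\geq x,x'.
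\]
Each of these equations is imposed by a \textbf{test}
\begin{equation}\label{eq:test}
X_j\longrightarrow (X_j,q)\longleftarrow X_j ,
\end{equation}
whose arrows induce $v\mapsto(v,\varphi_M(x,q)v_x)$ and $v\mapsto(v,\varphi_M(x',q)v_{x'})$. Concatenate all the tests for $X_j$; if there are none, take $X_j$ alone.

Join the pieces for consecutive times $j,j'$, named so that $U_{j'}\subseteq U_j$, by an arrow $X_j\to X_{j'}$. The row of $y\in X_{j'}$ has a single entry $1$, in the column of some $x\leq y$. On sections this arrow is restriction from $U_j$ to $U_{j'}$. The resulting zigzag $Z^-$ goes from $X_1$ to $X_{r-1}=(c)$, and its sections are the runs.

\begin{definition}\label{def:cap}
Let $Z^+$ be the block zigzag over $P^\op$ obtained in the same way from the upper sweep. The \textbf{cap} of the two sweeps is obtained by gluing $Z^-$ and $(Z^+)^*$ at their final block $(c)$.
\end{definition}

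\begin{example}\label{ex:plane}
Let $I$ be a finite interval of $\Z^2$. List its minima $p_0,\dots,p_k$ and its maxima $q_0,\dots,q_\ell$ by increasing first coordinate. The boundary cap of \cite{DKM} is the following path in $I$:
\[
p_k<p_k\vee p_{k-1}>\cdots>p_0\leq q_0>q_0\wedge q_1<\cdots<q_\ell .
\]
The minima below a given point of $I$ have consecutive indices. By Remark \ref{rem:sweeps}\ref{it:monotone}, the principal upsets of the points from $p_k$ to $q_0$ are the nonempty fronts of a lower sweep. Dually, the points from $q_\ell$ to $q_0$ give an upper sweep. Thus $\sw(I)=1$. Both sweeps are anchored at $q_0$, no tests occur, and their cap is the boundary cap.
\end{example}

\subsection{Generalized rank via the cap}\label{sec:capproof}

When a point has several stays, a run may give it several different vectors. Hence a run need not come from a section of $M$. The signs allow us to correct this.

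\begin{lemma}\label{lem:runs}
For every $P$-module $M$, we have $A(M_{Z^-})=L_c(M)+B(M_{Z^-})$ and $B(M_{Z^-})\subseteq K_c(M)$.
\end{lemma}

\begin{proof}
The space $A:=A(M_{Z^-})$ consists of the final values $v(r-1,c)$ of all runs. Its subspace $B:=B(M_{Z^-})$ comes from the runs with $v(1,\cdot)=0$. Since the trace is connected, all the vectors of a run have the same class in $\varinjlim M$. As $U_1\neq\emptyset$, this gives $B\subseteq K_c(M)$. Sections of $M$ restrict to runs, so $L_c(M)+B\subseteq A$.

For the reverse inclusion, let $v$ be a run. Define
\[
u_p:=\sum_J\eps(p,J)\,v(p,J),\qquad
v'(p,J):=\sum_{H\leq J}\eps(p,H)\big(v(p,J)-v(p,H)\big),
\]
where $H$ ranges over the stays of $p$ which are not later than $J$. By \eqref{eq:signs} and \eqref{eq:run}, $u$ is a section of $M$.

We check that $v'$ is a run. For $p\leq q$,
\[
\varphi_M(p,q)\,v'(p,J)=\sum_{H\leq J}\eps(p,H)\big(v(q,J^q)-v(q,H^q)\big).
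\]
The terms with $H^q=J^q$ vanish. For each stay $H'<J^q$ of $q$, all the stays $H$ of $p$ with $H^q=H'$ occur, and their signs add up to $\eps(q,H')$. So the sum equals $v'(q,J^q)$.

If $J$ is the first stay of $p$, then $v'(p,J)=0$. In particular $v'(1,\cdot)=0$. If $J$ is the last stay of $p$, then $v'(p,J)=v(p,J)-u_p$ by \eqref{eq:signs}. Therefore $v(r-1,c)=u_c+v'(r-1,c)$ lies in $L_c(M)+B$.
\end{proof}

\begin{theorem}\label{thm:cap}
The cap of any lower and upper sweeps anchored at a common point computes the rank. In particular, the rank is computed by a block zigzag of width at most $\sw(P)$ and size at most $\sw(P)+1$, with all matrix entries in $\{0,1\}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:runs} to $M$ and $Z^-$, and also to $M^*$ and $Z^+$. This gives the four hypotheses of Lemma \ref{lem:halves}, with $L=L_c(M)$ and $K=K_c(M)$. The first claim follows.

For the second, choose the sweeps by Lemma \ref{lem:anchor}. Each block of the cap is either an antichain with at most $\sw(P)$ points, or such an antichain together with one point comparable to one of its members.
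\end{proof}

\section{Optimality of the cap}\label{sec:lower}

This section proves the following theorem. In \S\ref{sec:pair} we construct the two modules, and in \S\ref{sec:recover} we extract a sweep from any zigzag that distinguishes them. In \S\ref{sec:trees} we treat trees and the bound on the size.

\begin{theorem}\label{thm:lower}
There are $P$-modules $M$ and $N$ with $\rank(M)=0<\rank(N)$ such that $M_Z\cong N_Z$ for every block zigzag $Z$ of width less than $\sw(P)$.
\end{theorem}

Together with Theorem \ref{thm:cap}, it gives our main result.

\begin{corollary}\label{cor:minmax}
Over every field, the least width of a block zigzag that computes the rank on $P$ is exactly $\sw(P)$. The least size is $\sw(P)$ or $\sw(P)+1$.
\end{corollary}

Since one pair of modules works for all narrower zigzags, it does not help to combine many of them, or to choose each one after seeing the barcodes of the previous ones.

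\begin{remark}\label{rem:ambient}
If $P$ is an interval of a larger poset, extend $M$ and $N$ by zero. Points outside $P$ can then be deleted from all blocks without changing $M_Z$ or $N_Z$. Thus Theorem \ref{thm:lower} also applies to zigzags that leave $P$.
\end{remark}

\subsection{A pair of modules}\label{sec:pair}

For a block $X$, put $Q(X):=\bigoplus_{x\in X}\I_{x^\uparrow}$, so that $\Hom(Q(X),M)=M(X)$. An arrow $X\to Y$ corresponds to a morphism $Q(Y)\to Q(X)$. For a block tree $Z$ with blocks $X_j$, let $C_Z$ be the colimit of the $P$-modules $Q(X_j)$. Then, naturally in $M$,
\begin{equation}\label{eq:represent}
\Hom(C_Z,M)=\varprojlim M_Z .
\end{equation}

The $P$-modules are the finite-dimensional modules over the incidence algebra of $P$, and the indecomposable projectives are the $\I_{x^\uparrow}$. We use the following result of Auslander and Reiten \cite[Chapter V, \S1 and \S5]{ARS}. For every indecomposable nonprojective module $E$ over a finite-dimensional algebra, there is an exact sequence $0\to T\to M\xrightarrow{\pi}E\to0$ with two properties. Every morphism to $E$ that is not a split epimorphism factors through $\pi$. The restriction of $\pi$ to any nonzero summand of $M$ is irreducible, and in particular neither zero nor invertible.

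\begin{lemma}\label{lem:pair}
Suppose that $P$ has no least element. There are $P$-modules $M,N$ with $\rank(M)=0<\rank(N)$ and the following property. If $Z$ is a block tree with $M_Z\not\cong N_Z$, then $\I_P$ is a summand of $C_{Z'}$ for a block tree $Z'$ of no greater width. If $Z$ is a zigzag, so is $Z'$.
\end{lemma}

\begin{proof}
The module $E=\I_P$ is indecomposable and not projective. Take the sequence above and put $N:=T\oplus\I_P$. Since $\End(\I_P)=\F$, the second property shows that $\I_P$ is not a summand of $M$. Theorem \ref{thm:mult} gives $\rank(M)=0<\rank(N)$.

Let $V:=(\I_P)_Z$ and $n_j:=\dim V_j$. For a $P$-module $W$, a morphism $V\to W_Z$ consists of maps $h_j:V_j\to W(X_j)$, subject to one equation in $\Hom(V_j,W(X_{j'}))$ for each arrow $X_j\to X_{j'}$. Write $X^n$ for $n$ copies of a block $X$, and replace each such arrow by
\[
X_j^{n_j}\longrightarrow X_{j'}^{n_j}\longleftarrow X_{j'}^{n_{j'}},
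\]
where the two new arrows give the two sides of the equation. This defines $Z'$. Its width is at most that of $Z$, and $\Hom(V,W_Z)=\varprojlim W_{Z'}=\Hom(C_{Z'},W)$ naturally in $W$.

The identity of $V$ thus corresponds to a morphism $C_{Z'}\to\I_P$. If $\I_P$ is not a summand of $C_{Z'}$, this morphism factors through $\pi$. Then the exact sequence $0\to T_Z\to M_Z\to V\to0$ splits, and $M_Z\cong T_Z\oplus V=N_Z$.
\end{proof}

\subsection{Recovering a sweep from a zigzag}\label{sec:recover}

\begin{lemma}\label{lem:potential}
Let $Z$ be a block tree of width at most $w$. Let $s:C_Z\to\I_P$ and $\sigma:\I_P\to C_Z$ satisfy $s\sigma=\mathrm{id}$. Then there are upsets $U_j$, nested along the edges of the tree, with $\min U_j\subseteq X_j$ and $|\min U_j|\leq w$. For each ordered pair of adjacent vertices there is a locally constant function $\tau_{jj'}:P\setminus(U_j\cap U_{j'})\to\F$, and
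\begin{equation}\label{eq:potential}
\tau_{jj'}+\tau_{j'j}=1\ \text{ on }P\setminus(U_j\cap U_{j'}),\qquad\sum_{j'\text{ adjacent to }j}\tau_{jj'}=1\ \text{ on }P\setminus U_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_j:Q(X_j)\to\I_P$ be the components of $s$, and let $U_j$ be the support of the image of $s_j$. It is the upset generated by those $x\in X_j$ on whose summand $s_j$ is nonzero. So $\min U_j$ is an antichain in $X_j$. For an arrow $X_j\to X_{j'}$, the map $s_{j'}$ factors through $s_j$, and hence $U_{j'}\subseteq U_j$.

Fix adjacent vertices $j,j'$. Let $\overline{\I}$ be the quotient of $\I_P$ by its submodule supported on $U_j\cap U_{j'}$, and let $\bar s_i:Q(X_i)\to\overline{\I}$ be induced by $s_i$. Removing the edge $jj'$ cuts the tree in two. Keep $\bar s_i$ for the vertices $i$ on the side of $j'$, and replace it by zero on the side of $j$.

The new family is still a cocone. Only the edge $jj'$ needs checking. If $i\in\{j,j'\}$ is the head of its arrow, then $U_i=U_j\cap U_{j'}$, so $\bar s_i=0$. Both maps $Q(X_i)\to\overline{\I}$ that have to agree are therefore zero.

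We obtain a morphism $s_{jj'}:C_Z\to\overline{\I}$. The composite $s_{jj'}\sigma:\I_P\to\overline{\I}$ is multiplication by a locally constant function, which we call $\tau_{jj'}$. At points outside $U_j\cap U_{j'}$ we have $s_{jj'}+s_{j'j}=s$. At points outside $U_j$ the map $s_j$ vanishes, so $\sum_{j'}s_{jj'}=s$. Composing with $\sigma$ gives \eqref{eq:potential}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\sw(P)=1$, all blocks of a narrower zigzag are empty, and we take $M=0$ and $N=\I_P$. Otherwise, by duality, we may assume that $\sw(P)=\sw^-(P)\geq2$. Then $P$ has no least element. Take $M$ and $N$ from Lemma \ref{lem:pair}. It remains to show that $\sw^-(P)\leq w$ whenever $\I_P$ is a summand of $C_Z$ for a block zigzag $Z$ of width at most $w$.

At each end of $Z$, add an arrow pointing to an empty block. This does not change $C_Z$. Number the blocks $0,\dots,r$ and apply Lemma \ref{lem:potential}. Then $U_0=U_r=\emptyset$. Put
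\begin{equation}\label{eq:f}
f_0:=0,\qquad f_j:=\tau_{j,j-1}|_{P\setminus U_j}\quad(1\leq j\leq r).
\end{equation}
By \eqref{eq:potential}, we have $f_{j+1}=1-\tau_{j,j+1}=f_j$ outside $U_j\cup U_{j+1}$, and $f_r=1$. Remark \ref{rem:sweeps}\ref{it:values} gives a lower sweep of width at most $w$.
\end{proof}

\subsection{Trees, and the extra summand}\label{sec:trees}

For an integer $w\geq1$, call $P$ \textbf{$w$-linked} if, for every upset $U$ with $|\min U|\leq w$, some component $R(U)$ of $P\setminus U$ contains more than half of $\min P$. Any two of these components intersect.

\begin{proposition}\label{prop:linked}
If $P$ is $w$-linked, then $\sw^-(P)>w$. Moreover, the modules of Lemma \ref{lem:pair} satisfy $M_Z\cong N_Z$ for every block tree $Z$ of width at most $w$.
\end{proposition}

\begin{proof}
In a sweep of width at most $w$, the value of $f_j$ on $R(U_j)$ could never change. So $\sw^-(P)>w$, and in particular $P$ has no least element.

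If the second claim fails, Lemmas \ref{lem:pair} and \ref{lem:potential} give functions $\tau_{jj'}$ on some tree. Let $g_{jj'}$ be the value of $\tau_{jj'}$ on $R(U_j)$. By \eqref{eq:potential}, $g_{jj'}+g_{j'j}=1$ for each edge and $\sum_{j'}g_{jj'}=1$ for each vertex. Summing in both ways shows that the numbers of vertices and edges are equal in $\F$. But they differ by one.
\end{proof}

Example \ref{ex:plane} shows that the least size in Corollary \ref{cor:minmax} can be $\sw(P)$. The other value also occurs.

\begin{proposition}\label{prop:theta}
Let $P$ consist of two minimal points $a,b$ lying below five maximal points $q_1,\dots,q_5$. Then $\sw(P)=2$, but no block zigzag of size at most $2$ computes the rank.
\end{proposition}

\begin{proof}
We have $\sw^-(P)\leq|\min P|=2$. The fronts $q_1^\downarrow,\{a,b\},q_2^\downarrow,\dots,\{a,b\},q_5^\downarrow$ give an upper sweep of width $2$. So $\sw(P)\leq2$, and equality will follow from the second claim and Theorem \ref{thm:cap}.

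Suppose that $Z$ has size at most $2$ and computes the rank. Choose a section $s$ of $(\I_P)_Z$ whose class in the colimit is nonzero. For the map $\pi:M\to\I_P$ of Lemma \ref{lem:pair}, the zigzag $M_Z$ has no full bar, so $s$ does not lift to a section of $M_Z$. By \eqref{eq:represent}, $s:C_Z\to\I_P$ therefore has a right inverse $\sigma$. Add empty blocks and define $f_j$ as in \eqref{eq:f}.

Call $j$ \emph{open} if $X_j$ omits $a$ or $b$, and let $g_j$ be the value of $f_j$ at an omitted one. If both are omitted, the two values agree, because some $q_l$ lies outside $U_j$. Let $j<j'$ be consecutive open indices, and choose a maximal point $q$ in neither $X_j$ nor $X_{j'}$. For $j\leq i\leq j'$, the block $X_i$ omits $q$. Thus $Q(X_i)_q=Q(X_i)_a\oplus Q(X_i)_b$, compatibly with the maps between these terms. By symmetry, assume that $a\notin X_j$.

If $b\notin X_{j'}$, define a functional on $(C_Z)_q$ by taking $s$ on the terms $i\leq j$ and on the $b$-parts of the terms $j<i<j'$, and zero elsewhere. The vector $\sigma_q(1)$ is the image of both $\sigma_a(1)$ and $\sigma_b(1)$. Evaluating on it in these two ways gives $f_j(a)=f_{j'}(b)$.

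If $a\notin X_{j'}$, take $s$ on the $a$-parts of the terms $j<i<j'$, and zero elsewhere. The same evaluation gives $f_{j'}(a)-f_j(a)=0$.

In both cases $g_j=g_{j'}$. This contradicts $g_0=0$ and $g_r=1$.
\end{proof}

\section{Sweep numbers of intervals in $\Z^d$}\label{sec:grid}

In \S\ref{sec:gridupper} we construct sweeps from path decompositions, and in \S\ref{sec:gridlower} we give matching examples. In \S\ref{sec:generic} we compare the sweep number of a generic interval with the pathwidth of an explicit graph. All implicit constants depend only on $d$. We write $[m]=\{1,\dots,m\}$ and $\one=(1,\dots,1)$.

\begin{theorem}\label{thm:grid}
Fix $d\geq3$. The largest sweep number of a finite interval $I\subset\Z^d$ is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Theta(t^{(d-2)/(d-1)})$ among intervals with at most $t$ points;
\item $\Theta(m^{d-2})$ among intervals contained in $[m]^d$;
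\item $\Theta(\sqrt n)$ if $d=3$, and $\Theta(n)$ if $d\geq4$, among intervals with $|\min I|+|\max I|\leq n$.
\end{enumerate}
In each case, block trees need width of the same order to determine the rank. In (ii) and (iii), the lower bounds are attained by intervals with a greatest element.
\end{theorem}

\subsection{Upper bounds}\label{sec:gridupper}

A graph $H$ with vertex set $S\subseteq P$ \textbf{supports} $P$ if $S\cap p^\downarrow$ induces a nonempty connected subgraph for every $p\in P$. This is a graph version of the lower fences of \cite{DKM}.

\begin{lemma}\label{lem:support}
If $H$ supports $P$, then $\sw^-(P)\leq\pw(H)+1$.
\end{lemma}

\begin{proof}
In an optimal path decomposition, insert the intersection between each two consecutive bags, and add an empty bag at each end. Let $U_j$ be the upset generated by the $j$th bag. Then $p\in U_j$ exactly when that bag meets $S\cap p^\downarrow$. These indices form a nonempty interval, so Remark \ref{rem:sweeps}\ref{it:monotone} applies.
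\end{proof}

The \textbf{lower boundary} of a finite interval $I\subset\Z^d$ is $\partial^-I:=\{x\in I:x-\one\notin I\}$. The upper boundary $\partial^+I$ is defined dually. Let $H(I)$ be the graph on $\partial^-I$ which joins points differing by a unit vector $e_i$.

\begin{lemma}\label{lem:boundary}
The graph $H(I)$ supports $I$, and each line in direction $\one$ meets $\partial^-I$ at most once. For $d\geq3$, we have $\pw(H(I))=O(|\partial^-I|^{(d-2)/(d-1)})$.
\end{lemma}

\begin{proof}
By convexity, $\partial^-I$ is a downset of $I$, and a line in direction $\one$ meets $I$ in consecutive points. For $x\in I$, let $\rho(x)=x-\ell(x)\one$ be the lowest point of $I$ on its line. It is the only point of $\partial^-I$ on that line.

If $x$ and $y=x+e_i$ lie in $I$, then $y-\one\leq x\leq y$ and convexity give $\ell(x)\leq\ell(y)\leq\ell(x)+1$. So $\rho(y)-\rho(x)$ is $e_i$ or $e_i-\one$. The points $\rho(x)$ and $\rho(y)$ are thus comparable, and are joined by a monotone path in $H(I)$. Now let $p\in I$ and $x\in\partial^-I\cap p^\downarrow$. Applying $\rho$ to a monotone lattice path from $x$ to $p$ connects $x$ to $\rho(p)$ inside $\partial^-I\cap p^\downarrow$. Hence $H(I)$ supports $I$.

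Put $k=d-1$. The map $x\mapsto(x_i-x_d)_{i<d}$ embeds $\partial^-I$ in $\Z^k$, and an edge changes each coordinate by at most one. We finish with a standard separator argument. Given $u$ points of $\Z^k$, call an integer $h$ \emph{central} for axis $i$ if both half-spaces $x_i\leq h$ and $x_i\geq h$ contain at least $u/(4k)$ of the points. At least $u/2$ points have all their coordinates central. So some axis has at least $(u/2)^{1/k}$ central values, and one of the corresponding hyperplanes contains at most $2u^{1-1/k}$ points.

Each open side of this hyperplane has at most $(1-\frac1{4k})u$ points, and no edge joins the two sides. Decompose the sides recursively, concatenate the results, and add the points of the hyperplane to every bag. For $k\geq2$, the resulting geometric series is $O(u^{1-1/k})$.
\end{proof}

Call a finite antichain $A\subset\mathbf Q^d$ \textbf{generic} if no two of its points agree in any coordinate. Its \textbf{Scarf graph} $G(A)$ joins $a$ and $b$ when no third point of $A$ lies below $a\vee b$. For $d=3$ and generic $A$, this graph is planar \cite{BPS}, \cite[Chapter 3]{MS}. The next fact is also known from \cite{BPS}; we include its short proof.

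\begin{lemma}\label{lem:scarf}
If $A$ is generic and $A\cap p^\downarrow$ is nonempty, then $A\cap p^\downarrow$ induces a connected subgraph of $G(A)$.
\end{lemma}

\begin{proof}
Let $a,b\leq p$ be distinct and not adjacent, and take a third point $c\leq a\vee b$ of $A$. Some coordinate has $a_i<b_i$, and then $c_i<b_i$ by genericity. So $a\vee c<a\vee b$, and likewise $c\vee b<a\vee b$. Induction over the finite poset of pairwise joins connects both $a$ and $b$ to $c$ below $p$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:grid}]
Since $I^\op\cong-I$, it suffices to bound $\sw^-(I)$. Lemmas \ref{lem:support} and \ref{lem:boundary} give (i). They also give (ii), because at most $dm^{d-1}$ lines in direction $\one$ meet $[m]^d$. For (iii) with $d\geq4$, use $\sw^-(I)\leq|\min I|$.

Let $d=3$. List the minima as $a_1,a_2,\dots$ and put $a_l':=a_l-\frac{l}{n+1}\one$. These points form a generic antichain. For $p\in\Z^3$, we have $a_l'\leq p$ exactly when $a_l\leq p$. By Lemma \ref{lem:scarf}, their Scarf graph, viewed as a graph on $\min I$, supports $I$. It is planar, so \ref{P1} and Lemma \ref{lem:support} apply.
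\end{proof}

\subsection{Lower bounds}\label{sec:gridlower}

Write $|x|$ for the sum of the coordinates of $x$. For $d\geq3$, define
\[
I_m:=\{x\in[m]^{d-1}\times\Z:\ x_d\leq0,\ |x|\geq0\},\qquad I_m':=\{x\in I_m:|x|\leq1\}.
\]
For $c\in[m]^{d-1}$, put $a_c:=(c,-|c|)$ and $b_c:=a_c+e_d$. The $a_c$ are the minima of both sets, and $I'_m$ consists of the $a_c$ and the $b_c$. If $c'=c+e_i$, then
\begin{equation}\label{eq:link}
a_c<b_{c'}>a_{c'} .
\end{equation}
Both sets are convex and connected, so they are intervals.

\begin{lemma}\label{lem:slab}
The intervals $I_m$ and $I'_m$ are $w$-linked for $1\leq w<m^{d-2}/(2d^2)$.
\end{lemma}

\begin{proof}
Let $U$ be an upset with at most $w$ minima. Call $c$ \emph{blocked} if $b_c\in U$. Each point of $I_m$ lies below at most $d$ of the $b_c$, so at most $dw$ indices are blocked.

Join each ordered pair $(c,c')$ in $[m]^{d-1}$ by the shortest lattice path that corrects the coordinates in order. While coordinate $i$ is being corrected, the current position determines $d-2$ of the $2d-2$ coordinates of the pair. So a given index lies on at most $(d-1)m^d$ of the paths. Hence fewer than half of the $m^{2d-2}$ paths meet a blocked index.

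For every other pair, \eqref{eq:link} connects $a_c$ to $a_{c'}$ outside $U$. By averaging, some $a_c$ is connected outside $U$ to more than half of the minima.
\end{proof}

\begin{lemma}\label{lem:four}
Let $J_n$ be the upset of $\{0,\dots,n\}^4$ generated by the points $a_i=(i,n-i,0,0)$ and $b_j=(0,0,j,n-j)$ for $i,j\in[n]$. Then $J_n$ is $w$-linked for $1\leq w<n$.
\end{lemma}

\begin{proof}
Let $U$ be an upset with at most $w$ minima. Choose a minimum of $J_n$ below each of them, and let $S$ be the set of chosen points. The only minima of $J_n$ below $a_i\vee b_j$ are $a_i$ and $b_j$. So $a_i\vee b_j\notin U$ whenever $a_i,b_j\notin S$. Since $|S|<n$, all the minima outside $S$ lie in one component of $J_n\setminus U$, and there are more than $n$ of them.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:grid}]
The interval $I_m'$ has $2m^{d-1}$ points. The interval $I_m$ has a greatest element and $m^{d-1}$ minima, and it fits in a cube of side $dm$. The interval $J_n$ has a greatest element and $2n$ minima, and $J_n\times\{0\}^{d-4}$ is an interval of $\Z^d$ for $d\geq4$. Now combine Proposition \ref{prop:linked} with Lemmas \ref{lem:slab} and \ref{lem:four}.
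\end{proof}

\subsection{Generic intervals}\label{sec:generic}

\begin{proposition}\label{prop:generic}
Let $I\subset\Z^d$ be a finite interval such that $\min I$ is generic. Let $G$ be the spanning subgraph of $G(\min I)$ formed by the edges $ab$ with $a\vee b\in I$. Then
\[
\pw(G)\leq\sw^-(I)\leq\pw(G)+1 .
\]
\end{proposition}

\begin{proof}
If $a,b\leq p\in I$ are minima, then $a\vee b\in I$ by convexity. So $G$ supports $I$ by Lemma \ref{lem:scarf}, and Lemma \ref{lem:support} gives the upper bound.

Take a lower sweep of width $w$, and choose a minimum $\mu(z)\leq z$ for each $z\in I$. If $X\subseteq I$ and $U_j\subseteq X^\uparrow$, then $\mu(X)$ contains every vertex of $G$ in $U_j$. It also meets every edge $ab$ with $a\vee b\in U_j$. Hence $f_j$ is defined and constant on each component of $G-\mu(X)$.

Let $j,j'$ be consecutive times with $U_{j'}\subseteq U_j$. We pass from $\min U_{j'}$ to $\min U_j$ as follows. Replace the points one at a time by points of $\min U_j$ below them, always adding the new point before deleting the old one. Then add the remaining points of $\min U_j$. Each intermediate set $X$ has at most $w+1$ points and satisfies $U_{j'}\subseteq X^\uparrow$.

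Concatenate these sequences, reversing them where necessary. The sets $\mu(X)$ begin and end with $\emptyset$, and consecutive ones are nested. If $w+1\leq\pw(G)$, then \ref{P2} gives successively intersecting components of the graphs $G-\mu(X)$. The value of the sweep is the same on all of them, contradicting $f_0=0$ and $f_r=1$.
\end{proof}

\section{Computing ranks and interval summands}\label{sec:applications}

In \S\ref{sec:short} we give a zigzag for intervals of $\Z^d$ which is short as well as narrow. In \S\ref{sec:summands} we count interval summands.

\subsection{A short boundary zigzag}\label{sec:short}

Let $\omega$ be such that two $n\times n$ matrices can be multiplied, and Gaussian elimination performed, in $O(n^\omega)$ field operations.

\begin{proposition}\label{prop:short}
Let $d\geq3$, let $I\subset\Z^d$ be an interval with $t$ points, and put $w=\lceil t^{(d-2)/(d-1)}\rceil$. The rank on $I$ is computed by a zigzag of $O(t/w)$ blocks of size $O(w)$, all of whose points lie in $\partial^-I\cup\partial^+I$. Consequently, if $\dim M_p\leq D$ for all $p$ and the maps of $M$ along unit steps are given, then $\rank(M)$ can be found in $O(t^{\,\omega-(\omega-1)/(d-1)}D^\omega)$ field operations.
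\end{proposition}

\begin{proof}
Choose a minimum $a$ and a maximum $c\geq a$ of $I$. By Lemma \ref{lem:boundary}, $H(I)$ has a path decomposition with bags of size $O(w)$. We may arrange that each bag introduces exactly one new vertex. Merge groups of $w$ consecutive bags and add $a$ to each group. This gives $O(t/w)$ bags $Y_i$ of size $O(w)$.

Each $Y_i$ spans $O(w)$ edges. Impose their equations $\varphi_M(x,y)v_x=v_y$ simultaneously, by a test as in \eqref{eq:test} with one extra point per edge. Join consecutive tests by the projections $Y_i\to Y_i\cap Y_{i+1}\leftarrow Y_{i+1}$. End with the arrow to $(c)$ which induces $v\mapsto\varphi_M(a,c)v_a$.

A section of this half is a family of vectors on $\partial^-I$ which is compatible along the edges of $H(I)$. Since $H(I)$ supports $I$, such families correspond to sections of $M$. So $A=L_c(M)$ for this half, and $B=0$ because $a\in Y_1$. Build the other half dually on $\partial^+I$, with $c$ in every bag, and apply Lemma \ref{lem:halves}.

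The four subspaces $A^\pm,B^\pm$ are found by taking images and preimages along the zigzag. Each of the $O(t/w)$ steps costs $O((wD)^\omega)$ operations, and computing $\varphi_M(a,c)$ costs $O(tD^\omega)$.
\end{proof}

\subsection{Interval summands}\label{sec:summands}

A summand $\I_I$ of $M|_I$ need not come from a summand $\I_I$ of $M$. Additional tests make this distinction without increasing the width.

\begin{theorem}\label{thm:summands}
Let $I$ be an interval of a finite poset $P$. There is a block zigzag $Z$ over $P$, of width $\sw(I)$ and size at most $\sw(I)+1$, such that the multiplicity of $\I_I$ in any $P$-module $M$ equals the number of full bars of $M_Z$. The barcodes of all block zigzags of smaller width do not determine this multiplicity.
\end{theorem}

\begin{proof}
Since $\End(\I_I)=\F$, the multiplicity is the rank of the composition pairing $\Hom(M,\I_I)\times\Hom(\I_I,M)\to\F$. Fix $c\in I$. This rank is $\dim L/(L\cap K)$, where
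\[
L:=\{g_c(1):g\in\Hom(\I_I,M)\},\qquad K:=\bigcap_{h\in\Hom(M,\I_I)}\ker h_c .
\]
For $p\in I$, let $M'_p$ consist of the $v\in M_p$ with $\varphi_M(p,q)v=0$ for all $q\geq p$ outside $I$. These spaces form a submodule $M'$ of $M|_I$. Its sections are the morphisms $\I_I\to M$, so $L_c(M')=L$. Each $h:M\to\I_I$ restricts to a cocone on $M'$, so $K_c(M')\subseteq K$.

Construct $Z^-$ from an optimal lower sweep of $I$ anchored at $c$. For each $j$, each $x\in X_j$ and each $q\geq x$ outside $I$, add a test \eqref{eq:test} whose arrows induce $v\mapsto(v,\varphi_M(x,q)v_x)$ and $v\mapsto(v,0)$. The bounds on width and size still hold. The sections of the new half are the runs of $M'$, so Lemma \ref{lem:runs} gives $A=L+B$ and $B\subseteq K$.

Make the same construction over $P^\op$. For $M^*$, the subspaces $L$ and $K$ become $K^\perp$ and $L^\perp$. Lemma \ref{lem:halves} now proves the formula. The last claim follows from Theorems \ref{thm:mult} and \ref{thm:lower}, applied to $I$, and Remark \ref{rem:ambient}.
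\end{proof}

In particular, on a two-parameter grid every interval multiplicity is the number of full bars of a zigzag with at most two summands in each term.

\section{Discussion}\label{sec:discussion}

Our lower bounds concern zigzag and tree formulas; they do not bound the running time of arbitrary algorithms. Three questions remain. (i) What is the complexity of computing $\sw(P)$ and an optimal sweep? (ii) How much larger must the width be if every point is allowed only one stay? (iii) For which posets is the least size $\sw(P)$ rather than $\sw(P)+1$, and can the answer depend on the field?

\end{document}
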